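\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp regularity for non-elliptic maximal operators]{Sharp regularity for generalizations of the non-elliptic Schr\"odinger maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_t^Pf$ solve the dispersive equation with real polynomial symbol $P$ and initial data $f$. Chu recently showed that if the leading form of $P$ agrees to order $d$ with a nonconstant affine function along a suitable line, then almost everywhere convergence of $T_t^Pf$ to $f$ for all $f\in H^s(\bR^n)$ requires $s\geq (d-1)/2d$. We prove that in the plane this condition, with the largest such $d$, is also sufficient up to the endpoint, whenever the leading form has no repeated real linear factor and is neither convex nor concave. For example, the threshold for the linear Zakharov--Kuznetsov equation is $1/3$. When $d=2$, we raise the necessary condition from $1/4$ to $1/3-1/(6(n-1))$ for every leading form in $n\geq4$ variables whose Hessian determinant is not identically zero.
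\end{abstract}

\maketitle

\section{Introduction}
Let $P\in\bR[X_1,\dots,X_n]$ have degree $k\geq2$ and leading form $P_k$. The solution of $\partial_tu=iP(D)u$ with $u(\cdot,0)=f$, where $D=-i\nabla$, is
\[
T_t^Pf(x)=\frac1{(2\pi)^n}\int_{\bR^n}\hat f(\xi)e^{i(x\cdot\xi+tP(\xi))}\,d\xi .
\]
Carleson's problem \cite{Car80} for the symbol $P$ is to find the $s$ for which
\begin{equation}\label{eqn:pointwise}
\lim_{t\to0}T_t^Pf(x)=f(x)\quad\text{a.e., for every } f\in H^s(\bR^n).
\end{equation}
Write $s(P)$ for the infimum of those $s$ for which
\[
\Big\|\sup_{0<t<1}|T_t^Pf|\Big\|_{L^1(B_n(0,1))}\leq C_s\|f\|_{H^s(\bR^n)}\quad\text{for all } f\in H^s(\bR^n).
\]
By standard arguments \cite[Appendix A]{Pie20}, \eqref{eqn:pointwise} is true for $s>s(P)$ and false for $s<s(P)$.

Nondegenerate quadratic forms are well understood. For $P=X_1^2+\dots+X_n^2$ one has $s(P)=n/(2(n+1))$. This is due to Carleson \cite{Car80} and Dahlberg and Kenig \cite{DK82} for $n=1$, and to Bourgain \cite{Bou16}, Du, Guth and Li \cite{DGL17}, and Du and Zhang \cite{DZ19} for $n\geq2$. For indefinite forms, Rogers, Vargas and Vega \cite{RVV06} found that $s(P)=1/2$.

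In higher degree, $s(P)\geq1/4$ always \cite{Sjo98}, and $s(P)\leq1/2$ if $\nabla P_k$ vanishes only at the origin \cite{BD91,RVV06}. Arithmetic counterexamples beyond $1/4$ were constructed for special rational forms in \cite{ACP23,EPV22,CP23}. Most recently, Chu \cite{Chu26} considered the forms
\begin{equation}\label{eqn:Chu}
P_k=Q_k+X_1Q_{k-1}+X_1^dQ_{k-d}+\dots+X_1^kQ_0,\qquad Q_{i}\in\bR[X_2,\dots,X_n],\quad Q_{k-1}\neq0,
\end{equation}
and a somewhat larger class. She proved for these that $s(P)\geq s_d$, where
\[
s_d=\frac{d-1}{2d},\qquad s_\infty=\frac12,
\]
and $d=\infty$ means that the terms nonlinear in $X_1$ are absent. This determines $s(P)$ only when $d=\infty$, and it does not pass $1/4$ when $d=2$.

Sufficient conditions below $1/2$ have relied on convexity. Cho and Ko \cite{CK18} extended the theorem of Du and Zhang to general elliptic symbols. Li, Zhao and Zhao \cite{LZZ21} proved $s(X_1^k+X_2^k)\leq 1/2-1/(3k)$ for even $k\geq4$. They excluded odd $k$ because the graph then has saddle points, near which it resembles the surface of \cite{RVV06}. To our knowledge, no sufficient condition below $1/2$ was known for any leading form with a saddle point.

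To state our results, define the \emph{contact order} $d(P_k)\in\{2,\dots,k\}\cup\{\infty\}$ as the supremum of the $d$ for which there exist $w,v\in\bR^n$ with
\begin{equation}\label{eqn:contact}
\partial_vP_k(w)\neq0,\qquad \partial_v^jP_k(w)=0\quad\text{for }2\leq j<d .
\end{equation}
It is invariant under $\mathrm{GL}_n(\bR)$. The hypotheses of \cite[Theorems 1.1 and 1.2]{Chu26} give \eqref{eqn:contact} with $v=e_1$. Our main result turns Chu's inequality into an equality in the plane.

\begin{thm}\label{thm:main}
Let $P\in\bR[X_1,X_2]$ have degree $k\geq2$. Suppose that $P_k$ has no repeated real linear factor, and let $d=d(P_k)$. Then for every $s>\max\{1/3,s_d\}$,
\begin{equation}\label{eqn:L2}
\Big\|\sup_{0<t<1}|T_t^Pf|\Big\|_{L^2(B_2(0,1))}\ll_{P,s}\|f\|_{H^s(\bR^2)}.
\end{equation}
If $d\geq3$, then $s(P)=s_d$. The condition $d\geq3$ holds whenever neither $P_k$ nor $-P_k$ is convex, and in particular whenever $k$ is odd.
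\end{thm}

Our second result concerns necessary conditions. Part (i) is Chu's construction written without coordinates. Part (ii) is new, and shows that her exponent $s_2=1/4$ is never the threshold once the Hessian has rank at least four.

\begin{thm}\label{thm:lower}
Let $n,k\geq2$, and let $P\in\bR[X_1,\dots,X_n]$ have degree $k$.
\begin{enumerate}
\item[(i)] We have $s(P)\geq s_{d(P_k)}$. If the Hessian $\nabla^2P_k$ is indefinite at some point, then $d(P_k)\geq3$.
\item[(ii)] If $\nabla^2P_k$ has rank $m\geq4$ at some point, then
\[
s(P)\geq\frac13-\frac1{6(m-1)}>\frac14.
\]
\end{enumerate}
\end{thm}

We record some consequences, beginning with explicit thresholds in the plane.

\begin{cor}\label{cor:plane}
Let $P\in\bR[X_1,X_2]$ have degree $k\geq3$.
\begin{enumerate}
\item[(i)] If $k=3$ and $P_3$ has no repeated factor, then $s(P)=1/3$.
\item[(ii)] If $P_k=c_1X_1^k+c_2X_2^k$ with $c_1c_2\neq0$, then $s(P)\leq1/3$. Equality holds if $k$ is odd or $c_1c_2<0$.
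\item[(iii)] If $P_k=X_1X_2^{k-1}+X_1^k$, then $s(P)=(k-1)/2k$.
\end{enumerate}
\end{cor}

Part (i) includes the Zakharov--Kuznetsov symbol $X_1(X_1^2+X_2^2)$. Part (ii) improves the theorem of \cite{LZZ21} for every even $k\geq4$, and shows that \cite[Corollaries 1.3 and 1.4]{Chu26} are sharp for $n=2$. Part (iii) shows that each $s_d$ with $d\geq3$ occurs as a threshold.

Chu and Pierce \cite[\S1.3]{CP23} asked what happens for a generic leading form. For generic binary forms of odd degree, \cite[Corollary 1.5]{Chu26} gives $s(P)\geq1/3$.

\begin{cor}\label{cor:generic}
Each of the following holds for all $P$ whose leading form lies in a suitable nonempty Zariski-open set of real forms of degree $k$ in $n$ variables.
\begin{enumerate}
\item[(i)] If $n=2$ and $k\geq3$ is odd, then $s(P)\in\{1/3,3/8\}$.
\item[(ii)] If $n\geq4$ and $k\geq2$, then $s(P)\geq 1/3-1/(6(n-1))$.
\end{enumerate}
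\end{cor}

The bound in (ii) does not depend on $k$, whereas the bounds of \cite{ACP23,EPV22,CP23} tend to $1/4$ as $k\to\infty$. Finally, a good choice of line settles diagonal forms of odd degree in sufficiently many variables. For these, \cite[Corollary 1.4]{Chu26} gives $s(P)\geq1/3$.

\begin{cor}\label{cor:diagonal}
If $k\geq3$ is odd, $n\geq k$, and $P_k=X_1^k+\dots+X_n^k$, then $s(P)=1/2$.
\end{cor}

We do not treat the endpoint $s=s(P)$. For convex binary forms of degree $k\geq4$, we do not know whether the exponent $1/3$ in Theorem \ref{thm:main} is optimal.

\subsection{Method of proof}
For a real polynomial $\vp$ in two variables, put
\[
E_\vp g(x,t)=\int_{\bR^2}g(\xi)e(x\cdot\xi+t\vp(\xi))\,d\xi .
\]
We deduce \eqref{eqn:L2} from an estimate at a single frequency scale.

\begin{thm}\label{thm:main2}
Let $p$ be a binary form of degree $k\geq2$ with no repeated real linear factor, and let $d_*=\max\{3,d(p)\}$. If $R\geq1$, $\ep>0$, and $g$ is supported in $\{1/4\leq|\xi|\leq4\}$, then
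\begin{equation}\label{eqn:main2}
\int_{\bR^2}\sup_{0\leq t\leq R}|E_pg(x,t)|^2\,dx\ll_{p,\ep}R^{1-1/d_*+\ep}\|g\|_2^2 .
\end{equation}
\end{thm}

After linearizing the supremum, we must bound $\int|E_pg|^2d\mu$ for a two-dimensional measure $\mu$ carried by a graph $t=t(x)$. For convex surfaces, Du and Zhang \cite{DZ19} obtain the bound $R^{2/3+\ep}\|g\|_2^2$. They combine the broad--narrow method of Bourgain and Guth \cite{BG11} with trilinear restriction and decoupling. On a saddle, decoupling fails along thin strips in the null directions of the Hessian. Rescaling such strips is a familiar step in restriction theory; see for example \cite{GO24,GMO24,GLX26}, and \cite{BEH21,KW26} for weighted estimates on quadrics. Here it is not enough, because $\mu$ may concentrate on the plates dual to the strips.

We separate this concentration from the rest of the problem. First we show that the induction of Du and Zhang closes on a saddle, with the same exponent $2/3$, under one extra condition. The condition is that each $r\times r'\times r'$ plate orthogonal to a null direction has mass $O(r^{1/2}r'^{3/2})$, and it is preserved when a strip is rescaled.

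Next we remove the heavier plates by a greedy selection, as one removes rich planes in incidence geometry. At this same threshold, the removed plates are so few that their union is light for every plate transverse to them. Thus each point of space-time has only $O(\log^2R)$ exceptional directions, and the corresponding strips can be separated by the triangle inequality. We then repeat the argument inside each strip. The contact order enters only at the end, where it limits the variation of $p$ along a strip.

For Theorem \ref{thm:lower}(ii) we use Bourgain's idea \cite{Bou13} of placing the frequencies at lattice points on a sphere. We combine it with a Dahlberg--Kenig wave packet, as in \cite{Bou16,LR19}. The sphere is taken so small that only the Hessian of $P_k$ is visible, so no arithmetic hypothesis on $P_k$ is needed.

\subsection{Outline of paper}
Section \ref{sec:def} sets up the rescaling. Sections \ref{sec:light} and \ref{sec:heavy} carry out the two steps just described, and \S\ref{sec:upper} proves Theorem \ref{thm:main2}. Theorems \ref{thm:main} and \ref{thm:lower} are proved in \S\ref{sec:proofs}, and the corollaries in \S\ref{sec:special}.

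\subsection{Notation}
We write $e(\alpha)=e^{i\alpha}$, $\partial_v=v\cdot\nabla$, and $g_S=g1_S$. The notation $A\ll B$ means $|A|\leq CB$, and $A\asymp B$ means $A\ll B\ll A$. In \S\S\ref{sec:def}--\ref{sec:heavy}, constants depend only on $k$ and on any parameters shown as subscripts. Later they may also depend on the symbol. Points of $\bR^3$ are written $z=(x,t)$, and $\Sigma_R=\bR^2\times[0,R]$. All sets and measures are Borel, and lattice squares and cubes are half-open. We often use Euler's identities
\begin{equation}\label{eqn:Euler}
w\cdot\nabla P_k(w)=kP_k(w),\qquad \nabla^2P_k(w)w=(k-1)\nabla P_k(w).
\end{equation}
A binary form has no repeated real linear factor exactly when its gradient does not vanish on $\bR^2\setminus\{0\}$.

\section{The initial definitions}\label{sec:def}

\subsection{Patches}
For $0<\rho\leq1$, let $U_\rho=[-\rho,\rho]\times[-1,1]$. A \emph{patch} is a pair $(\vp,\rho)$, where $\vp$ is a real polynomial of degree at most $k$ with $\vp(0)=0$, $\nabla\vp(0)=0$, and
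\[
\|\nabla^2\vp-H\|\leq1/100\quad\text{on }5U_\rho
\]
in operator norm, for one of the four matrices $H=\diag(\pm1,\pm1)$. The patch is \emph{elliptic} if $\det H=1$ and \emph{hyperbolic} otherwise. Small values of $\rho$ will be needed near points of vanishing curvature. By the equivalence of norms on polynomials of bounded degree,
\begin{equation}\label{eqn:Markov}
|\nabla\vp|\ll1,\qquad \|\partial_1^i\partial_2^j\nabla^2\vp\|\ll\rho^{-i}\qquad\text{on }5U_\rho .
\end{equation}
On a hyperbolic patch, the quadratic form $\nabla^2\vp(\xi)$ vanishes on two vectors $v_j(\xi)=(1,\sigma_j(\xi))$, $j=1,2$, where $|\sigma_j-(-1)^j|\leq1/50$. We lift them to the tangent vectors
\[
V_j(\xi)=\big(v_j(\xi),\,\nabla\vp(\xi)\cdot v_j(\xi)\big)\in\bR^3 .
\]

Let $\xi_0\in\bR^2$, $A\in\mathrm{GL}_2(\bR)$ and $h>0$. The \emph{rescaling} of any polynomial $\vp$ by $(\xi_0,A,h)$ is
\[
\tilde\vp(\eta)=h^{-1}\big(\vp(\xi_0+A\eta)-\vp(\xi_0)-\nabla\vp(\xi_0)\cdot A\eta\big).
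\]
Put $\tilde g(\eta)=|\det A|^{1/2}g(\xi_0+A\eta)$ and $\Lambda(x,t)=(A^{T}(x+t\nabla\vp(\xi_0)),ht)$. Then
\begin{equation}\label{eqn:rescale}
|E_\vp g(z)|^2=|\det A|\,|E_{\tilde\vp}\tilde g(\Lambda z)|^2,\qquad\|\tilde g\|_2=\|g\|_2,\qquad|\det\Lambda|=h|\det A|.
\end{equation}
Rescaling by $(\xi_0,A,h)$ and then by $(\eta_0,A',h')$ is the same as rescaling by $(\xi_0+A\eta_0,AA',hh')$, and the maps $\Lambda$ compose accordingly.

A \emph{subpatch} of $(\vp,\rho)$ of \emph{height} $h$ is a set $\tau=\xi_0+AU_{\tilde\rho}$, together with the rescaling $(\xi_0,A,h)$, such that $\xi_0\in U_\rho$, the pair $(\tilde\vp,\tilde\rho)$ is a patch, and one of the following holds:
\begin{enumerate}
\item[(a)] $A=aI$ with $0<a\leq1$, $h=a^2$, $\tilde\rho=\min\{1,\rho/a\}$, and $\tau\subset U_\rho$;
\item[(b)] $\vp$ is hyperbolic, $\tilde\rho=1$, and $\|A\|\leq\rho/2$.
\end{enumerate}
In both cases $\xi_0+5AU_{\tilde\rho}\subset5U_\rho$. Comparing Hessian determinants gives $h/2\leq|\det A|\leq2h$. Hence $h\leq1$ and $\|\Lambda\|\ll1$. In case (a) the patch condition is automatic, so a subset of $U_\rho$ of diameter $O(a)$ is covered by $O(1)$ subpatches of height $a^2$.

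\subsection{Measures}
Let $R\geq1$, and let $\mu$ be a measure on $\Sigma_R$. Define
\[
[\mu]=\sup_{z\in\bR^3,\ r\geq1}r^{-2}\mu(B_3(z,r)).
\]
Let $\nu(z)=(1+|z|)^{-10}$. A bounded function $F$ on $\bR^3$ with Fourier support in a fixed bounded set satisfies
\begin{equation}\label{eqn:constant}
|F|\ll|F|*\nu .
\end{equation}
This applies to $F=E_\vp g$ when the graph of $\vp$ over the support of $g$ lies in a fixed bounded set. Plancherel's theorem in $x$ then gives
\begin{equation}\label{eqn:trivial}
\sum_{\Delta}\sup_\Delta|E_\vp g|^2\ll R\|g\|_2^2,\qquad\int|E_\vp g|^2d\mu\ll R[\mu]\|g\|_2^2,
\end{equation}
where $\Delta$ runs over the lattice unit cubes that meet $\Sigma_R$.

Now fix a patch and a nonempty set $W\subset U_\rho$. If the patch is elliptic, put $[\mu]_{W,R}=[\mu]$. If it is hyperbolic, let $[\mu]_{W,R}$ be the least constant such that
\[
\mu(\Pi)\leq[\mu]_{W,R}\,(r_1r_2)^{1/2}r_3
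\]
whenever $\Pi$ is a translate of a box
\begin{equation}\label{eqn:box}
\{z:\ |z\cdot V_1(\xi)|\leq r_1,\ |z\cdot V_2(\xi)|\leq r_2,\ |t|\leq r_3\},\qquad \xi\in W,\quad1\leq r_1,r_2\leq r_3\leq R.
\end{equation}
The map $z\mapsto(z\cdot V_1,z\cdot V_2,t)$ and its inverse have norm $O(1)$. Also, a ball of radius $r>R$ meets $\Sigma_R$ in a set covered by $O(r^2/R^2)$ balls of radius $R$. Taking $r_1=r_2=r_3$ therefore shows that $[\mu]\ll[\mu]_{W,R}$.

\begin{lemma}\label{lem:measure}
Let $\tau$ be a subpatch of height $h\geq1/R$. Let $W\subset U_\rho\cap\tau$ be nonempty, and put $\tilde W=A^{-1}(W-\xi_0)$. Then the push-forward $\Lambda_*\mu$, a measure on $\Sigma_{hR}$, satisfies
\[
[\Lambda_*\mu]_{\tilde W,hR}\ll h^{-3/2}[\mu]_{W,R}.
\]
\end{lemma}
\begin{proof}
In the elliptic case $h=a^2$, and the preimage under $\Lambda$ of a ball of radius $r$ is covered by $O(1/a)$ balls of radius $r/a$. This gives the claim.

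In the hyperbolic case, let $\xi=\xi_0+A\eta\in W$, and let $\tilde v_j,\tilde V_j$ be the vectors attached to $\tilde\vp$ at $\eta$. The form $\nabla^2\vp(\xi)$ vanishes on $A\tilde v_j$, and a direct computation gives $\Lambda^T\tilde V_j=(A\tilde v_j,\nabla\vp(\xi)\cdot A\tilde v_j)$. After relabeling, $\Lambda^T\tilde V_j=\pm a_jV_j(\xi)$, where $0<a_j\ll1$ and $a_1a_2\asymp|\det A|\asymp h$. In particular $a_j\gg h$.

The preimage of a box at $\eta$ with parameters $(r_1,r_2,r_3)$ is thus a box at $\xi$ with parameters $(r_1/a_1,r_2/a_2,r_3/h)$. Since $1\ll r_j/a_j\ll r_3/h\leq R$, it is covered by $O(1)$ translates of a box \eqref{eqn:box} with comparable parameters. Its mass is therefore $O(h^{-3/2}[\mu]_{W,R}(r_1r_2)^{1/2}r_3)$.
\end{proof}

\subsection{Cells}
Given a hyperbolic patch and $0<\delta<1$, let $\Zc_j$ be the partition of $U_\rho$ according to the lattice cube of side $\delta$ that contains $V_j(\xi)$. We call the members of $\Zc_1$ and $\Zc_2$ \emph{cells}. There are $O(\delta^{-2})$ of them, since $V_j$ is bounded and has first coordinate $1$.

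\begin{lemma}\label{lem:cells}
If $\delta$ is sufficiently small in terms of $k$, then every cell is covered by $O(1)$ subpatches with heights in $[\delta^2,\delta]$.
\end{lemma}
\begin{proof}
Fix $\xi^*\in Z\in\Zc_j$, and put $v=v_j(\xi^*)$ and $c=\partial_v\vp(\xi^*)$. Use coordinates $(u,y)$ defined by $\xi=uv+ye_2$, so that $u=\xi_1$, $\partial_u=\partial_v$ and $\partial_y=\partial_2$. On $Z$ we have $\vp_u=c+O(\delta)$ and $\vp_{uu}=O(\delta)$. On $5U_\rho$ we have
\[
|\vp_{uy}|\geq9/10,\qquad|\vp_{uu}|\leq1/20,\qquad|\vp_{uuy}|\ll1,
\]
the last by \eqref{eqn:Markov}. So the level curve $\vp_u=c$ through $\xi^*$ is a graph $y=\gamma(u)$ over $[-\rho,\rho]$. It has slope $|\gamma'|=|\vp_{uu}/\vp_{uy}|\leq1/10$, and it stays in $4U_\rho$.

If $(u,y)\in Z$, then $y=\gamma(u)+O(\delta)$, and hence $|\vp_{uu}(u,\gamma(u))|\leq C\delta$. The $u\in[-\rho,\rho]$ satisfying this last inequality form the projection of
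\[
\{\xi\in5U_\rho:\ |\xi_1|\leq\rho,\ \vp_u=c,\ |\vp_{uu}|\leq C\delta\}.
\]
This set is defined by $O(1)$ polynomial inequalities of degree at most $k$, so it has $O(1)$ connected components \cite{Mil64}. Its projection is therefore a union of $O(1)$ intervals $J$, which may be points.

Let $Z_J$ be the part of $Z$ over one such $J$, and fix $\xi_0=(u_0,y_0)\in Z_J$. Since $\gamma'=O(\delta)$ on $J$, we have $\gamma=y_0+O(\delta)$ on $J$. Consequently
\[
y=y_0+O(\delta)\ \text{ on }Z_J,\qquad\vp_{uu}=O(\delta)\ \text{ on }J\times[y_0,y_0+\delta].
\]
Let $\ell=|J|\leq2\rho$. If $\ell\leq\delta^{1/2}$, then $O(1)$ subpatches of type (a) and height $\delta$ cover $Z_J$.

Suppose $\ell>\delta^{1/2}$. Let $A_0$ have columns $\ell v$ and $\delta e_2$, and let $\psi$ be the rescaling of $\vp$ by $(\xi_0,A_0,\ell\delta)$. The second derivatives of $\psi$ are $(\ell/\delta)\vp_{uu}$, $\vp_{uy}$ and $(\delta/\ell)\vp_{yy}$. They are $O(1)$ on a unit square containing the origin, so $\psi$ has coefficients $O(1)$. On the bounded set $Z'=A_0^{-1}(Z_J-\xi_0)$ we have $-\det\nabla^2\psi\asymp1$.

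For each $\eta_0\in Z'$ we can thus choose a matrix $N$ with $\|N\|,\|N^{-1}\|\ll1$ and $N^T\nabla^2\psi(\eta_0)N=\diag(1,-1)$. For a small constant $\kappa=\kappa(k)$, the rescaling of $\psi$ by $(\eta_0,\kappa N,\kappa^2)$ is a patch with $\tilde\rho=1$. Moreover, $O(1)$ of the sets $\eta_0+\kappa NU_1$ cover $Z'$. The composite rescalings have $\|A\|\ll\kappa\ell$ and $h=\kappa^2\ell\delta$. For small $\kappa$, and then small $\delta$, they are subpatches of type (b) with $\delta^2\leq h\leq\delta$.
\end{proof}

\section{Bounding $E_\vp g$ when all plates are light}\label{sec:light}

\begin{prop}\label{prop:light}
Let $(\vp,\rho)$ be a patch, let $R\geq1$, and let $\mu$ be a measure on $\Sigma_R$. If $g$ vanishes outside a nonempty set $W\subset U_\rho$, then for every $\ep>0$,
\[
\int|E_\vp g|^2d\mu\ll_\ep R^{2/3+\ep}[\mu]_{W,R}\|g\|_2^2 .
\]
\end{prop}

We use two known theorems. The first is the trilinear restriction theorem of Bennett, Carbery and Tao \cite[Theorem 1.16 and Lemma 2.2]{BCT06}.

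\begin{lemma}\label{lem:BCT}
Let $\vp$ have degree at most $k$ and coefficients bounded by $C_0$. Let $\theta_1,\theta_2,\theta_3\subset[-2,2]^2$ be squares of side at least $1/C_0$. Suppose that every triangle with one vertex in each set $\nabla\vp(2\theta_i)$ has area at least $1/C_0$, where $2\theta_i$ is the concentric double. If $R\geq1$ and $\hat G_i$ is supported within $1/R$ of the graph of $\vp$ over $\theta_i$, then for each cube $Q\subset\bR^3$ of side $3R$,
\[
\int_Q|G_1G_2G_3|\ll_{C_0,\ep}R^{\ep-3/2}\prod_{i=1}^3\|G_i\|_2 .
\]
\end{lemma}

The second is the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD15} for plane curves. It extends to cylinders by Fubini's theorem and Minkowski's inequality, and it is unaffected by a linear change of variables in $\bR^3$.

\begin{lemma}\label{lem:BD}
Suppose that $\|\psi\|_{C^3}\leq C_0$ and $|\psi''|\geq1/C_0$ on an interval $J\subset[-C_0,C_0]$. Let $K\geq1$, and let $J_i\subset J$ be intervals of length at most $C_0/K$, at most $C_0$ of which meet any interval of length $1/K$. If $\hat G_i$ is supported within $C_0K^{-2}$ of $\{(u,y,\psi(y)):u\in\bR,\ y\in J_i\}$, then
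\[
\Big\|\sum_iG_i\Big\|_{L^6(\bR^3)}^2\ll_{C_0,\ep}K^{\ep}\sum_i\|G_i\|_{L^6(\bR^3)}^2 .
\]
\end{lemma}

\subsection{The inductive statement}
Fix $\ep>0$. We will choose a small $\delta$, a large $K\geq1/\delta$, and a large $M$, in this order and depending only on $\ep$ and $k$. Let $B$ run over the lattice cubes of side $K^2$ in $\bR^3$. Let $\Kc(R)$ be the least constant such that
\begin{equation}\label{eqn:K}
\sum_B\mu(B)^{2/3}\|E_\vp g\|_{L^6(B)}^2\leq\Kc(R)[\mu]_{W,R}^{2/3}\|g\|_2^2
\end{equation}
for all patches and all $\mu,W,g$ as in the proposition. By \eqref{eqn:trivial}, $\Kc(R)\ll_KR$. Translating $E_\vp g$ multiplies $g$ by a unimodular function, so \eqref{eqn:K} holds equally for every translate of $E_\vp g$.

Write $F=E_\vp g$ and $F_S=E_\vp g_S$. We have $\mu(B)\ll_K[\mu]_{W,R}$, and \eqref{eqn:constant} gives
\[
\sup_B|F|^2\ll_K\int\|F(\cdot-\zeta)\|_{L^6(B)}^2\,\nu(\zeta)\,d\zeta .
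\]
Hence $\int|F|^2d\mu\ll_K\Kc(R)[\mu]_{W,R}\|g\|_2^2$, and it suffices to prove
\begin{equation}\label{eqn:goal}
\Kc(R)\leq MR^{2/3+\ep}.
\end{equation}
For large $M$ this holds when $R\leq K^2$. So let $R>K^2$, assume \eqref{eqn:goal} at all scales in $[1,R/2]$, and normalize $[\mu]_{W,R}=1$.

Fix a Schwartz function $\chi$ with $|\chi|\geq1$ on $[-1,2]^3$ and with Fourier support in the unit ball. For a cube $Q=z_0+[0,L)^3$, put $\chi_Q(z)=\chi((z-z_0)/L)$.

\begin{lemma}\label{lem:induct}
Suppose that $S\subset U_\rho$ is covered by $O(1)$ subpatches with heights in $[K^{-2},h_1]$, where $h_1\leq1/2$. Then, with a constant independent of $\delta,K,M$,
\[
\sum_B\mu(B)^{2/3}\|\chi_BF_S\|_6^2\ll h_1^\ep MR^{2/3+\ep}\|g_S\|_2^2 .
\]
\end{lemma}
\begin{proof}
By splitting $S$, we may assume that it lies in $W$ and in one subpatch, of height $h$. Since
\[
\|\chi_BF_S\|_6^2\ll\sum_{\mathbf m\in\bZ^3}\nu(\mathbf m)\|F_S(\cdot+K^2\mathbf m)\|_{L^6(B)}^2,
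\]
it suffices to prove the bound with $\|F_S\|_{L^6(B)}$ in place of $\|\chi_BF_S\|_6$.

Assign to each $B$ a lattice cube $B'$ of side $K^2$ that meets $\Lambda B$. As $\|\Lambda\|\ll1$, the set $\Lambda B$ lies in the union $B''$ of the $O(1)$ lattice cubes within distance $O(K^2)$ of $B'$. By H\"older's inequality and \eqref{eqn:rescale},
\[
\sum_{B\mapsto B'}\mu(B)^{2/3}\|F_S\|_{L^6(B)}^2\leq\mu(\Lambda^{-1}B'')^{2/3}\|F_S\|_{L^6(\Lambda^{-1}B'')}^2\ll h^{1/3}\,\Lambda_*\mu(B'')^{2/3}\|E_{\tilde\vp}\widetilde{g_S}\|_{L^6(B'')}^2 .
\]
Sum over $B'$, and apply \eqref{eqn:K} at scale $hR$ to $O(1)$ translates of $E_{\tilde\vp}\widetilde{g_S}$. By Lemma \ref{lem:measure}, the sum is
\[
\ll h^{1/3}\,\Kc(hR)\,h^{-1}\|g_S\|_2^2\leq h^\ep MR^{2/3+\ep}\|g_S\|_2^2.\qedhere
\]
\end{proof}

\subsection{Thin patches}
Suppose $\rho\leq\delta$. Then $\vp(\xi)=\vp(0,\xi_2)+O(\delta)$ on $U_\rho$. Partition $U_\rho$ into sets $S$ by cutting the $\xi_2$-axis into intervals of length $\delta^{1/2}$. By \eqref{eqn:Markov}, Lemma \ref{lem:BD} applies to $\psi=\vp(0,\cdot)$, with $C_0\ll1$ and with $\delta^{-1/2}$ in place of $K$. It gives $\|F\|_{L^6(B)}^2\ll_\ep\delta^{-\ep/2}\sum_S\|\chi_BF_S\|_6^2$. Each $S$ has diameter $O(\delta^{1/2})$, so Lemma \ref{lem:induct} with $h_1=\delta$ bounds the left side of \eqref{eqn:K} by
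\begin{equation}\label{eqn:thin}
C_\ep\delta^{\ep/2}MR^{2/3+\ep}\|g\|_2^2 .
\end{equation}

\subsection{Broad cubes}
From now on $\rho>\delta$, so that $\vp$ has coefficients $O_\delta(1)$. An \emph{atom} is a nonempty set $\omega=\theta\cap Z_1\cap Z_2$, where $\theta$ is a lattice square of side $1/K$ and $Z_j\in\Zc_j$. On an elliptic patch there are no cells, and the atoms are the nonempty sets $\theta\cap U_\rho$. Each $\theta$ contains $O_\delta(1)$ atoms. Let $N_0$ be the total number of atoms.

Given $B$, call $\omega$ \emph{significant} if $\|F_\omega\|_{L^6(B)}\geq N_0^{-1}\max_{\omega'}\|F_{\omega'}\|_{L^6(B)}$. Call a triple of atoms \emph{transverse} if their squares satisfy the condition of Lemma \ref{lem:BCT}, with all areas at least $K^{-2}$. The cube $B$ is \emph{broad} if it has a transverse triple of significant atoms, and \emph{narrow} otherwise. If $B$ is broad, then for some transverse triple
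\[
\|F\|_{L^6(B)}^2\ll_K\prod_{i=1}^3\sup_B|F_{\omega_i}|^{2/3}.
\]

Fix one of the $O_K(1)$ transverse triples, and a lattice cube $Q$ of side $R$ that meets $\Sigma_R$. Put $G_i=\chi_QF_{\omega_i}$. By \eqref{eqn:constant}, $\sup_B|G_i|\ll_K(|G_i|*\nu)(z)$ for every $z\in B$. Applying Lemma \ref{lem:BCT} to translates of the $G_i$, we get
\[
\sum_{B\cap Q\neq\emptyset}\prod_{i=1}^3\sup_B|F_{\omega_i}|\ll_{K,\ep}R^{\ep-3/2}\prod_{i=1}^3\|G_i\|_2 .
\]
Also $\sum_{B\cap Q\neq\emptyset}\mu(B)^2\ll_KR^2$. By H\"older's inequality,
\[
\sum_{B\cap Q\neq\emptyset}\mu(B)^{2/3}\prod_{i=1}^3\sup_B|F_{\omega_i}|^{2/3}\ll_{K,\ep}R^{2/3+\ep}\,R^{-1}\sum_{i=1}^3\|\chi_QF_{\omega_i}\|_2^2 .
\]
Plancherel's theorem in $x$ gives $\sum_Q\|\chi_QF_\omega\|_2^2\ll R\|g\|_2^2$. So the broad cubes contribute to \eqref{eqn:K} at most
\begin{equation}\label{eqn:broad}
C_{K,\ep}R^{2/3+\ep}\|g\|_2^2 .
\end{equation}

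\subsection{Narrow cubes}
Let $B$ be narrow. We claim that there are a unit vector $v$ and a number $c=O(1)$ such that
\begin{equation}\label{eqn:line}
|\partial_v\vp-c|\ll1/K\quad\text{on every significant atom.}
\end{equation}
To see this, evaluate $\nabla\vp$ at one point of each significant atom, and take a line through two of these values that are farthest apart. If a third value were at distance more than $C/K$ from the line, then all three altitudes of the resulting triangle would exceed $C/K$. Since $\nabla\vp$ is $2$-Lipschitz on $5U_\rho$, the cube would be broad for a large absolute $C$. This proves the claim.

Consider the points $\xi\in U_\rho$ at which both $|\partial_v\vp-c|\leq\delta$ and $|\partial_v^2\vp|\leq\delta$. An elliptic patch has no such points. On a hyperbolic patch, the direction of $v$ is within $O(\delta)$ of that of $\pm v_j(\xi)$ at such a point, where $j$ is determined by the sign of the slope of $v$. It follows that $V_j(\xi)=(v,c)/(v\cdot e_1)+O(\delta)$. So these points lie in $O(1)$ cells of a single partition $\Zc_j$, and we set those cells aside.

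The insignificant atoms outside these cells contribute at most $\max_\omega\|F_\omega\|_{L^6(B)}$ to $\|F\|_{L^6(B)}$. On the remaining significant atoms we have $|\partial_v^2\vp|>\delta$, by \eqref{eqn:line}, once $K$ is large. Divide these atoms into $O_\delta(1)$ groups, each of sufficiently small diameter in terms of $\delta$.

Take orthonormal coordinates $(u,y)$ with $\partial_u=\partial_v$, and put $\Phi=\vp-cu$. On a group we have $|\Phi_u|\ll1/K$ and $|\Phi_{uu}|>\delta$, and all derivatives of $\Phi$ are $O_\delta(1)$. For large $K$, the implicit function theorem solves $\Phi_u=0$ near the group as $u=u(y)$. The solution is defined on an interval containing the $y$-projection of the group, and its derivatives are $O_\delta(1)$. On the group, $u=u(y)+O_\delta(1/K)$, and therefore
\[
\Phi(u,y)=\psi(y)+O_\delta(K^{-2}),\qquad\text{where }\psi(y)=\Phi(u(y),y).
\]
Here $|\psi''|=|\det\nabla^2\vp|/|\Phi_{uu}|\gg1$. Each interval of length $1/K$ meets the $y$-projections of $O_\delta(1)$ atoms of the group. After a linear change of variables, Lemma \ref{lem:BD} thus applies to the functions $\chi_BF_\omega$ in the group, with $C_0\ll_\delta1$. Altogether,
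\[
\|F\|_{L^6(B)}^2\leq C\sum_{j=1}^2\sum_{Z\in\Zc_j}\|\chi_BF_Z\|_6^2+C_{\delta,\ep}K^\ep\sum_\omega\|\chi_BF_\omega\|_6^2,
\]
where we have extended the sums to all cells and all atoms.

Multiply by $\mu(B)^{2/3}$ and sum over $B$. We apply Lemma \ref{lem:induct} to the atoms with $h_1=K^{-2}$, and, by Lemma \ref{lem:cells}, to the cells with $h_1=\delta$. Together with \eqref{eqn:thin} and \eqref{eqn:broad}, this gives
\[
\Kc(R)\leq\big(C_\ep\delta^{\ep/2}M+C_{\delta,\ep}K^{-\ep}M+C_{K,\ep}\big)R^{2/3+\ep}.
\]
Choose $\delta$, then $K$, then $M$, so that each term in parentheses is at most $M/3$. This proves \eqref{eqn:goal}, and hence Proposition \ref{prop:light}.

\section{Removing the heavy plates}\label{sec:heavy}

We now assume only that $[\mu]$ is finite. A \emph{slab of width $r$} is the region between two parallel planes at distance $r$.

\begin{lemma}\label{lem:labels}
Let $R\geq2$ and $[\mu]\leq1$. One can assign to each $z\in\bR^3$, measurably, a set $\Nc(z)$ of $O(\log^2R)$ lines through the origin, with the following property. Let $V\neq0$ and $0<\delta<1$, and let $\mu_V$ be the restriction of $\mu$ to the set of $z$ for which $V$ makes an angle at least $\delta$ with every line in $\Nc(z)$. If $1\leq r\leq r'\leq R$, and $Y$ is a set of diameter $O(r')$ contained in a slab of width $O(r)$ orthogonal to $V$, then
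\[
\mu_V(Y)\ll\delta^{-1}r^{1/2}r'^{3/2}.
\]
\end{lemma}
\begin{proof}
Fix powers of two $1\leq r\leq r'\leq R$ and a lattice cube $Q$ of side $r'$. Initially all points of $Q$ are unlabeled. If the unlabeled points of $Q$ in some slab of width $r$ have mass more than $r^{1/2}r'^{3/2}$, select that slab, and label those points with its normal line. Repeat for as long as possible. Since $\mu(Q)\ll r'^2$, at most $O((r'/r)^{1/2})$ slabs are selected. Do this separately for every $r,r'$ and $Q$, and let $\Nc(z)$ be the set of labels received by $z$. There is at most one label for each pair $(r,r')$.

By covering $Y$, it suffices to bound $\mu_V(Q\cap L)$, where $r,r',Q$ are as above and $L$ is a slab of width $r$ orthogonal to $V$. The points of $Q\cap L$ left unlabeled in the process for $(r,r',Q)$ have mass at most $r^{1/2}r'^{3/2}$. Every other point counted by $\mu_V$ lies in a selected slab $L'$ that makes an angle at least $\delta$ with $L$.

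The set $Q\cap L\cap L'$ lies in a box of dimensions $O(r)\times O(r/\delta)\times O(r')$. It is covered by $O(r'/(\delta r))$ balls of radius $r$, so its mass is $O(rr'/\delta)$. Summing over the $O((r'/r)^{1/2})$ selected slabs proves the lemma.
\end{proof}

\begin{prop}\label{prop:step}
Let $(\vp,\rho)$ be a patch, and let $\delta$ be as in Lemma \ref{lem:cells}. There is a finite family of sets $S$ with $\sum_S1_S\leq3$, each contained in a subpatch with height in $[\delta^2,\delta]$, for which the following holds. If $R\geq2$, $\mu$ is a measure on $\Sigma_R$, and $g$ is supported in $U_\rho$, then
\[
\int|E_\vp g|^2d\mu\ll_\ep\delta^{-5}R^{2/3+\ep}[\mu]\|g\|_2^2+(\log R)^4\sum_S\int|E_\vp g_S|^2d\mu .
\]
\end{prop}
\begin{proof}
For an elliptic patch this follows from Proposition \ref{prop:light}, with the empty family. So let the patch be hyperbolic, and normalize $[\mu]=1$.

Call $Z\in\Zc_j$ \emph{exceptional at $z$} if, for some $\xi\in Z$, the vector $V_j(\xi)$ makes an angle less than $\delta$ with a line in $\Nc(z)$. Since $V_j$ is bounded and has first coordinate $1$, there are $O(\log^2R)$ exceptional cells at each $z$. Let $Z_j$ run over $\Zc_j$. By inclusion and exclusion, at the point $z$ we have
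\[
F=\sum_{Z_1\text{ exc.}}F_{Z_1}+\sum_{Z_2\text{ exc.}}F_{Z_2}-\sum_{\text{both exc.}}F_{Z_1\cap Z_2}+\sum_{\text{neither exc.}}F_{Z_1\cap Z_2}.
\]
The first three sums have $O(\log^4R)$ terms. Using Lemma \ref{lem:cells}, split every set $Z_1$, $Z_2$ and $Z_1\cap Z_2$ into $O(1)$ disjoint pieces $S$, each contained in one subpatch. By the Cauchy--Schwarz inequality, these three sums give the second term of the proposition.

The last sum has $O(\delta^{-4})$ terms. For a nonempty $W=Z_1\cap Z_2$, let $\mu^W$ be the restriction of $\mu$ to the points at which neither $Z_1$ nor $Z_2$ is exceptional. Then $\mu^W\leq\mu_{V_j(\xi)}$ for all $\xi\in W$ and $j=1,2$. Consider a translate of a box \eqref{eqn:box}, with $r_1\leq r_2$ say. Cutting it in the variable $t$ gives $O(r_3/r_2)$ sets of diameter $O(r_2)$, each in a slab of width $O(r_1)$ orthogonal to $V_1(\xi)$. By Lemma \ref{lem:labels}, its $\mu^W$-mass is $O(\delta^{-1}(r_1r_2)^{1/2}r_3)$.

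Thus $[\mu^W]_{W,R}\ll\delta^{-1}$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:light}, the last sum contributes
\[
\ll\delta^{-4}\sum_W\int|F_W|^2d\mu^W\ll_\ep\delta^{-5}R^{2/3+\ep}\|g\|_2^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:upper}

Let $t:\bR^2\to[0,R]$ be Borel, and let $\mu$ be the image of Lebesgue measure under $x\mapsto(x,t(x))$. It suffices to bound $\int|E_pg|^2d\mu$ uniformly in the function $t$. The $\mu$-mass of a convex set is at most the area of its projection to the $x$-plane, and in particular $[\mu]\ll1$. If $d(p)=\infty$, or if $R$ is bounded, then \eqref{eqn:trivial} proves the theorem. So assume that $d(p)<\infty$ and that $R$ is large.

\subsection{The role of the contact order}
The definition of $d(p)$ says nothing about directions in which the first derivative vanishes. The next lemma shows that they do no harm.

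\begin{lemma}\label{lem:type}
If $|\xi|\asymp1$ and $|u|\ll1$, then $|\partial_up(\xi)|^{d_*}\ll\sum_{j=2}^{d_*}|\partial_u^jp(\xi)|$.
\end{lemma}
\begin{proof}
By scaling, it suffices to treat $|u|\asymp1$. By compactness, it suffices to treat $(\xi,u)$ near a fixed pair $(w,v)$ of nonzero vectors. There is nothing to prove unless $\partial_v^jp(w)=0$ for all $2\leq j\leq d_*$. In that case $\partial_vp(w)=0$ as well, by the definition of $d(p)$. Moreover $k\geq3$, because a nondegenerate quadratic form with $d(p)<\infty$ is definite.

We are free to change coordinates linearly, and to multiply $\xi$ and $u$ by scalars of size $\asymp1$. In each case below $w=e_2$, and we take $\xi=(y,1)$ with $y$ small. Write
\[
q(y)=p(y,1),\qquad q_j=q^{(j)}(y)/j!,\qquad c_j=\partial_u^jp(\xi)/j!.
\]
It suffices to prove that $c_1^2\ll|c_2|+|c_3|$.

Suppose first that $v$ and $w$ are parallel, say $v=w=e_2$. Then $q(0)=0$ by \eqref{eqn:Euler}, and $q'(0)\neq0$ because $p$ has no repeated real linear factor. Take $u=\xi+\sigma e_1$ with $\sigma$ small. By homogeneity, $p(\xi+\lambda u)=\sum_jq_j\sigma^j\lambda^j(1+\lambda)^{k-j}$. Hence
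\[
c_j=\binom kj\Big(q_0+\frac jk\,\sigma q_1\Big)+O(\sigma^2),\qquad j=1,2,3.
\]
Since $|q_1|\asymp1$, we obtain $|c_1|\ll|q_0|+|\sigma|\ll|c_2|+|c_3|$, which is enough.

Suppose next that $v=e_1$ and $w=e_2$. Then $q'(0)=q''(0)=0$. Since $\nabla p(w)\neq0$, and $p$ is not a multiple of $X_2^k$, we have
\begin{equation}\label{eqn:normal}
q(y)=b_0+b_1y^l+O(y^{l+1}),\qquad b_0b_1\neq0,\quad l\geq3 .
\end{equation}
In particular $|q_1|+|q_2|\ll|yq_3|$. Take $u=e_1+\sigma\xi$ with $\sigma$ small. Now $p(\xi+\lambda u)=\sum_jq_j\lambda^j(1+\sigma\lambda)^{k-j}$, so
\[
c_1=O(|\sigma|+|q_3|),\qquad c_2=\binom k2q_0\sigma^2+O(|yq_3|),\qquad c_3=q_3+O(|\sigma|^3+|yq_3|).
\]
Since $|q_0|\asymp1$, we obtain $c_1^2\ll\sigma^2+|q_3|\ll|c_2|+|c_3|$.
\end{proof}

\subsection{The iteration}
Call a set $\xi_0+AU_\rho$ a \emph{root} if the following two conditions hold. First, the rescaling $\tilde p$ of $p$ by $(\xi_0,A,h)$ gives a patch $(\tilde p,\rho)$, for some $h\leq1$ with $h\asymp1$. Second,
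\[
|\xi|\asymp1\quad\text{and}\quad|A^T\nabla p(\xi)|\ll1\qquad\text{for all }\xi\in\xi_0+5AU_\rho .
\]
We do not require $\|A\|\ll1$.

\begin{lemma}\label{lem:root}
The estimate \eqref{eqn:main2} holds for $g$ supported in a root. The constant depends only on $p$, $\ep$, and the constants in the definition of the root.
\end{lemma}
\begin{proof}
Let $\tau$ be obtained from the root by passing to a subpatch any number of times. It lies in $\xi_0+5AU_\rho$. Let $(\xi_\tau,A_\tau,h_\tau)$ be the composite rescaling of $p$, let $\Lambda_\tau$ be the associated map, and let $(p_\tau,\rho_\tau)$ be the resulting patch. We claim that
\begin{equation}\label{eqn:vertical}
|\Lambda_\tau e_3|\leq|A_\tau^T\nabla p(\xi_\tau)|+h_\tau\ll h_\tau^{1/d_*}.
\end{equation}
If $\rho_\tau<1$, then every step was of type (a). So $A_\tau=aA$ and $h_\tau=a^2h$ for some $a\leq1$, and $|A_\tau^T\nabla p(\xi_\tau)|\ll a\ll h_\tau^{1/2}$. If $\rho_\tau=1$, then each column $u$ of $A_\tau$ is $O(1)$, because $\tau$ lies in a fixed bounded set. By \eqref{eqn:Markov} for $p_\tau$, we have $\partial_u^jp(\xi_\tau)=O(h_\tau)$ for $j\geq2$. Lemma \ref{lem:type} then gives \eqref{eqn:vertical}.

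The preimage under $\Lambda_\tau$ of a ball of radius $r$ is an ellipsoid. Its projection to the $x$-plane has area $\pi r^2|\Lambda_\tau e_3|/|\det\Lambda_\tau|$. Therefore
\begin{equation}\label{eqn:graph}
|\det A_\tau|\,[(\Lambda_\tau)_*\mu]\ll h_\tau^{1/d_*-1}.
\end{equation}

Take $\delta=R^{-\ep}$. Suppose that $h_\tau R\geq2$, and let $g^\tau$ be supported in $\tau$. We rescale $\int|E_pg^\tau|^2d\mu$ by \eqref{eqn:rescale}. If $h_\tau R\geq2\delta^{-2}$, we apply Proposition \ref{prop:step} at scale $h_\tau R$. Otherwise we apply \eqref{eqn:trivial}, and note that $h_\tau R\ll\delta^{-1}(h_\tau R)^{2/3}$. Using \eqref{eqn:graph} and undoing the rescaling, we find in both cases that
\begin{equation}\label{eqn:iterate}
\int|E_pg^\tau|^2d\mu\ll_\ep R^{6\ep}h_\tau^{1/d_*-1/3}R^{2/3}\|g^\tau\|_2^2+(\log R)^4\sum_{\tau'}\int|E_pg^{\tau'}|^2d\mu .
\end{equation}
Here each $g^{\tau'}$ is supported in a subpatch $\tau'$ of $\tau$ with $2/R\leq h_{\tau'}\leq\delta h_\tau$, and $\sum_{\tau'}\|g^{\tau'}\|_2^2\leq3\|g^\tau\|_2^2$. In the second case the sum is empty.

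Since $d_*\geq3$ and $h_\tau\geq1/R$, we have $h_\tau^{1/d_*-1/3}R^{2/3}\leq R^{1-1/d_*}$. Starting from the root, the iteration of \eqref{eqn:iterate} ends after $O(1/\ep)$ generations. It gives
\[
\int|E_pg|^2d\mu\ll_\ep(\log R)^{O(1/\ep)}R^{1-1/d_*+6\ep}\|g\|_2^2 .
\]
As $\ep$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Covering the annulus}
We first note that a small change of phase is harmless. Expanding $e(t(\vp-\vp^*))$ in a power series gives
\begin{equation}\label{eqn:perturb}
\sup_{0\leq t\leq R}|E_\vp g|\leq\sum_{j\geq0}\frac1{j!}\sup_{0\leq t\leq R}\big|E_{\vp^*}\big(R^j(\vp-\vp^*)^jg\big)\big| .
\end{equation}
So for functions supported in a set on which $\vp-\vp^*=O(1/R)$, an $L^2$ maximal estimate for $\vp^*$ implies the same estimate for $\vp$.

By compactness, it suffices to prove \eqref{eqn:main2} for $g$ supported in a small neighborhood, independent of $R$, of a given point $w$ of the annulus. Suppose that $\det\nabla^2p(w)\neq0$. Choose $N$ with $N^T\nabla^2p(w)N=\diag(\pm1,\pm1)$. For small $\kappa$, the set $w+\kappa NU_1$ is a root with $h=\kappa^2$, and Lemma \ref{lem:root} applies.

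Suppose instead that $\nabla^2p(w)v=0$ for some $v\neq0$. By \eqref{eqn:Euler} and $\nabla p(w)\neq0$, the vectors $v,w$ are independent, and $\partial_vp(w)=\partial_v^2p(w)=0$. A linear change of variables affects only the constants, so take $v=e_1$ and $w=e_2$. Then \eqref{eqn:normal} holds. Fix a small $\kappa$. For $0<|y|\leq\kappa$, put
\[
\xi_0=(y,1),\quad\alpha=\Big|\frac{\partial_2^2p(\xi_0)}{\partial_1^2p(\xi_0)}\Big|^{1/2},\quad A=\kappa\diag(\alpha,1),\quad h=\kappa^2|\partial_2^2p(\xi_0)|,\quad\rho=\frac{|y|}\alpha .
\]
Then $\alpha\asymp|y|^{1-l/2}$ and $\rho\asymp|y|^{l/2}$, and $\xi_0+AU_\rho$ is the rectangle $|\xi_1-y|\leq\kappa|y|$, $|\xi_2-1|\leq\kappa$. On $\xi_0+5AU_\rho$ we have
\[
\partial_i^2p=(1+O(\kappa))\,\partial_i^2p(\xi_0)\quad(i=1,2),\qquad\alpha\big(|\partial_1\partial_2p|+|\partial_1p|\big)\ll\alpha|y|^{l-1}\ll|y|^{l/2}.
\]
For small $\kappa$ these rectangles are therefore roots, uniformly in $y$. The region $1/R\leq|\xi_1|\leq\kappa$, $|\xi_2-1|\leq\kappa$ is covered by $O(\log R)$ of them, so Lemma \ref{lem:root} handles this region.

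On the remaining strip $|\xi_1|\leq1/R$, $|\xi_2-1|\leq\kappa$, we have $p=\vp^*+O(1/R)$ with $\vp^*=b_0(\xi_2^k+\xi_1^2)$. A fixed neighborhood of $e_2$ rescales to an elliptic patch for $\vp^*$, and it contains the strip if $\kappa$ is small. Proposition \ref{prop:light} and \eqref{eqn:perturb} give the bound $R^{2/3+\ep}\|g\|_2^2$ there. This completes the proof of Theorem \ref{thm:main2}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lower}}\label{sec:proofs}

Put $P^{(R)}(\xi)=R^{-k}P(R\xi)$. On bounded sets, $P^{(R)}-P_k$ and its derivatives are $O(1/R)$.

\subsection{The maximal estimate}
We prove \eqref{eqn:L2}. Let $R$ be large, and let $d_*=\max\{3,d\}$. Fix a smooth function $0\leq\beta\leq1$, supported in $1/4\leq|\xi|\leq4$ and equal to $1$ on $1/2\leq|\xi|\leq2$. Given a Borel function $t:B_2(0,1)\to(0,1)$, let $\Omega_j$ be the set where $j\leq R^{k-1}t(x)<j+1$. Put
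\[
\mathcal T_jf(x)=1_{\Omega_j}(x)\,T_{t(x)}^P\beta(D/R)f(x).
\]
By \eqref{eqn:perturb}, Theorem \ref{thm:main2} holds with $P^{(R)}$ in place of $p=P_k$. After scaling and a translation in time, it gives $\|\mathcal T_j\|_{L^2\to L^2}^2\ll_\ep R^{1-1/d_*+\ep}$.

We sum over $j$ by the time localization argument of \cite{Lee06,CLV12}. The kernel of $\mathcal T_i\mathcal T_j^*$ is supported in $\Omega_i\times\Omega_j$, where it equals
\[
\frac{R^2}{(2\pi)^2}\int\beta(\xi)^2e\big(R(x-x')\cdot\xi+R^k(t(x)-t(x'))P^{(R)}(\xi)\big)\,d\xi .
\]
We have $|\nabla P^{(R)}|\gg1$ on the support of $\beta$. So once $|i-j|$ exceeds a constant, the gradient of the phase is $\gg R|i-j|$. Two integrations by parts then give $\|\mathcal T_i\mathcal T_j^*\|\ll|i-j|^{-2}$. Since the $\Omega_j$ are disjoint, Schur's test gives $\|\sum_j\mathcal T_j\|^2\ll_\ep R^{1-1/d_*+\ep}$.

Summing over dyadic $R$, and treating bounded frequencies by the Cauchy--Schwarz inequality, we obtain \eqref{eqn:L2} for all $s>s_{d_*}=\max\{1/3,s_d\}$.

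\subsection{Proof of Theorem \ref{thm:lower}}
Both counterexamples use the following observation.

\begin{lemma}\label{lem:test}
Fix $\sigma>0$. Suppose that for arbitrarily large $R$ there are sets $G\subset B_n(0,O(1))$ and $\Omega\subset B_n(0,R)$, with $|G|\gg R^{\sigma-n}$ and $|\Omega|\gg R^n$, which have the following property. For each $x\in\Omega$ there is a $t\in(0,R)$ such that, on $G$, the function $\xi\mapsto x\cdot\xi+tP^{(R)}(\xi)$ is within $1$ of a constant modulo $2\pi$. Then $s(P)\geq\sigma/2$.
\end{lemma}
\begin{proof}
Take $\hat f=1_{RG}$. For $x$ and $t$ as in the statement, $|T_{t/R^k}^Pf(x/R)|\gg R^n|G|$. For $s\geq0$, we have $\|f\|_{H^s}\ll R^s(R^n|G|)^{1/2}$. The ratio of the $L^1(B_n(0,1))$ norm of the maximal function to $\|f\|_{H^s}$ is thus $\gg R^{\sigma/2-s}$.
\end{proof}

In both parts we choose $w,v$ with $\partial_vP_k(w)=-1$, and a small constant $c>0$. We take
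\[
\Omega=\{x:\ |x|\leq cR,\ x\cdot v\geq c|v|R/2\}.
\]
The constants in the error terms below do not depend on $c$.

\emph{Part (i).} Let $w,v$ satisfy \eqref{eqn:contact} with $d=d(P_k)$, and scale $v$ as above. With the convention $1/\infty=0$, let
\[
G=\{w+\lambda v+\zeta:\ |\lambda|\leq R^{-1/d},\ |\zeta|\leq1/R\}.
\]
On $G$ we have $P^{(R)}=P_k(w)-\lambda+O(1/R)$. For $t=x\cdot v$, the phase equals $x\cdot w+tP_k(w)+O(c)$. So Lemma \ref{lem:test} applies with $\sigma=1-1/d$.

If the Hessian is indefinite somewhere, then it is so on an open set, and hence at a point $w$ with $\nabla P_k(w)\neq0$. The null cone of an indefinite form spans $\bR^n$. It therefore contains a vector $v$ with $\partial_vP_k(w)\neq0$, and so $d(P_k)\geq3$.

\emph{Part (ii).} By part (i), we may assume that the Hessian is nowhere indefinite. It has rank at least $m$ on a nonempty open set. Choose $w$ in this set with $P_k(w)\neq0$, and put $H=\nabla^2P_k(w)$. By \eqref{eqn:Euler}, $w^THw\neq0$. So there is a subspace $L\ni w$ of dimension $m$ on which $H$ or $-H$ is an inner product. Orthogonality below refers to this inner product.

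By \eqref{eqn:Euler} again, $\partial_yP_k(w)=w^THy/(k-1)$ for every vector $y$. Choose $v\in L$ neither parallel nor orthogonal to $w$, scaled so that $\partial_vP_k(w)=-1$. Let $L'$ be the orthogonal complement of $v$ in $L$. It has dimension $r=m-1\geq3$, and the functional $y\mapsto\partial_yP_k(w)$ is nonzero on it. Given a large integer $q$, we can therefore rotate an orthonormal basis $v_1,\dots,v_r$ of $L'$ so that
\[
\partial_{v_j}P_k(w)=bq^{1-j}\quad(1\leq j\leq r),\qquad\text{where } b>0,\ b\asymp1 .
\]

Put $R=q^{6r}$ and $\gamma=R^{-1/3}/q$. By the pigeonhole principle, there is a set $\mathcal A\subset\bZ^r\cap[0,cq]^r$ with $\#\mathcal A\gg_cq^{r-2}$ on which $a_1^2+\dots+a_r^2$ is constant. Let
\[
G=\Big\{w+\lambda v+\gamma\sum_{j=1}^ra_jv_j+\zeta:\ |\lambda|\leq cR^{-1/2},\ a\in\mathcal A,\ |\zeta|\leq1/R\Big\}.
\]
Since $\gamma R\to\infty$, distinct $a$ give disjoint pieces, and $|G|\gg_cq^{r-2}R^{1/2-n}$.

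Consider the Taylor expansion of $P_k$ at $w$, evaluated on $G$. The quadratic term is constant up to $O(1/R)$, by orthogonality and the choice of $\mathcal A$. The higher terms are $O(1/R)$. So for some number $C_R$,
\[
P^{(R)}(\xi)=C_R-\lambda+b\gamma\sum_{j=1}^ra_jq^{1-j}+O(1/R)\qquad\text{on }G.
\]
For $x\in\Omega$ and $0<t\ll cR$, the phase on $G$ is therefore
\begin{equation}\label{eqn:phase}
x\cdot w+tC_R+\lambda(x\cdot v-t)+\sum_{j=1}^ra_j\,\gamma\big(x\cdot v_j+tbq^{1-j}\big)+O(c).
\end{equation}

Given $x\in\Omega$, let $z_j\in[0,1)$ be the fractional part of $-\gamma\big(x\cdot v_j+(x\cdot v)bq^{1-j}\big)/2\pi$. Put
\[
u=z_1+\sum_{i=2}^r\lfloor qz_i\rfloor q^{i-2},\qquad t=x\cdot v+\frac{2\pi u}{b\gamma}.
\]
Then $0\leq u\leq q^{r-1}$, and $uq^{1-j}\equiv z_j+O(1/q)\pmod 1$ for each $j$. It follows that
\[
0\leq t-x\cdot v\ll q^rR^{1/3}=R^{1/2},\qquad\gamma\big(x\cdot v_j+tbq^{1-j}\big)\in2\pi\bZ+O(1/q).
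\]
For large $q$ we thus have $0<t\ll cR$, and \eqref{eqn:phase} is constant modulo $2\pi$ up to $O(c)$. Lemma \ref{lem:test} applies with
\[
\sigma=\frac12+\frac{r-2}{6r}=\frac23-\frac1{3(m-1)},
\]
which proves part (ii).

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
If $d\geq3$, then \eqref{eqn:L2} and Theorem \ref{thm:lower}(i) give $s(P)=s_d$.

Suppose that $d=2$. By Theorem \ref{thm:lower}(i), the matrix $H=\nabla^2P_k(w)$ is semidefinite for every $w$. For $w\neq0$ we have $Hw=(k-1)\nabla P_k(w)\neq0$, and hence $k(k-1)P_k(w)=w^THw\neq0$. So $P_k$ has constant sign on $\bR^2\setminus\{0\}$, and its Hessian is everywhere semidefinite of that sign. Thus $k$ is even, and $P_k$ or $-P_k$ is convex.

\section{Special cases}\label{sec:special}

\subsection{Proof of Corollary \ref{cor:plane}}
If \eqref{eqn:contact} holds with $d\geq3$, then $v$ and $w$ are independent, by \eqref{eqn:Euler}. In the plane we may then choose coordinates with $v=e_1$ and $w=e_2$, in which $P_k$ has the shape \eqref{eqn:Chu}. If $d=\infty$, then $X_2^{k-1}$ divides $P_k$. So a binary form of degree $k\geq3$ with no repeated real linear factor has $d(P_k)\leq k$. Parts (i) and (iii) now follow from Theorem \ref{thm:main}.

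For part (ii), it suffices to show that $d(P_k)\leq3$. Suppose that \eqref{eqn:contact} holds with $d=4$, and put $\alpha_i=c_iv_i^2w_i^{k-2}$. The second derivative gives $\alpha_1+\alpha_2=0$. If $\alpha_1=\alpha_2=0$, then $v_1w_1=v_2w_2=0$, and so $\partial_vP_k(w)=0$. Otherwise, the third derivative gives $\alpha_1v_1/w_1+\alpha_2v_2/w_2=0$, and so $v$ is parallel to $w$. Both conclusions are impossible.

\subsection{Proof of Corollary \ref{cor:generic}}
In part (i) we may assume $k\geq5$, by Corollary \ref{cor:plane}(i). The space of binary forms of degree $k$ has dimension $k+1$. Consider the subspace on which the coefficients of $X_1^jX_2^{k-j}$ vanish for $j=2,3,4$. Every form with $d(P_k)\geq5$ lies in its $\mathrm{GL}_2(\bR)$-orbit. The subspace has dimension $k-2$ and is preserved by diagonal matrices, so its orbit is a semialgebraic set of dimension at most $k$.

Remove the Zariski closure of this orbit, together with the zero set of the discriminant. The remaining forms have $d(P_k)\in\{3,4\}$, and Theorem \ref{thm:main} applies to them.

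For part (ii), the forms whose Hessian determinant is not identically zero make up a Zariski-open set, which contains $X_1^k+\dots+X_n^k$. Apply Theorem \ref{thm:lower}(ii) with $m=n$.

\subsection{Proof of Corollary \ref{cor:diagonal}}
Let $J=(k-1)/2$. Solving a Vandermonde system and taking real $k$-th roots, we find $\beta_1,\dots,\beta_J\in\bR$ with
\[
\sum_{j=1}^J\beta_j^k\,j=1,\qquad\sum_{j=1}^J\beta_j^k\,j^i=0\quad\text{for odd } i\text{ with }3\leq i\leq k-2 .
\]
Define $\beta_0\in\bR$ by $\beta_0^k=-2\sum_{j=1}^J\beta_j^kj^k$. Consider the line whose first $k$ coordinates are $\beta_0\lambda$ and $\beta_j(j\lambda\pm1)$, $1\leq j\leq J$, and whose other coordinates are zero. Along this line the even powers of $\lambda$ cancel in pairs, and $P_k=2k\lambda$. Hence $d(P_k)=\infty$, and $s(P)\geq1/2$ by Theorem \ref{thm:lower}(i). Since $\nabla P_k$ vanishes only at the origin, $s(P)\leq1/2$ by \cite{BD91,RVV06}.

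\begin{thebibliography}{GMO24}

\bibitem[ACP23]{ACP23} C. An, R. Chu, and L. B. Pierce, \emph{Counterexamples for high-degree generalizations of the Schr\"odinger maximal operator}, Int. Math. Res. Not. (2023).

\bibitem[BEH21]{BEH21} A. Barron, M. B. Erdo\u{g}an, and T. L. J. Harris, \emph{Fourier decay of fractal measures on hyperboloids}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[BD91]{BD91} M. Ben-Artzi and A. Devinatz, \emph{Local smoothing and convergence properties of Schr\"odinger type equations}, J. Funct. Anal. \textbf{101} (1991).

\bibitem[BCT06]{BCT06} J. Bennett, A. Carbery, and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. \textbf{196} (2006).

\bibitem[Bou13]{Bou13} J. Bourgain, \emph{On the Schr\"odinger maximal function in higher dimension}, Proc. Steklov Inst. Math. \textbf{280} (2013).

\bibitem[Bou16]{Bou16} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130} (2016).

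\bibitem[BD15]{BD15} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015).

\bibitem[BG11]{BG11} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem[Car80]{Car80} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Lecture Notes in Math. \textbf{779}, Springer, 1980.

\bibitem[CK18]{CK18} C.-H. Cho and H. Ko, \emph{Pointwise convergence of the fractional Schr\"odinger equation in $\bR^2$}, arXiv:1809.03246.

\bibitem[CLV12]{CLV12} C.-H. Cho, S. Lee, and A. Vargas, \emph{Problems on pointwise convergence of solutions to the Schr\"odinger equation}, J. Fourier Anal. Appl. \textbf{18} (2012).

\bibitem[Chu26]{Chu26} R. Chu, \emph{Counterexamples for generalizations of the non-elliptic Schr\"odinger maximal operator}, arXiv:2608.30048.

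\bibitem[CP23]{CP23} R. Chu and L. B. Pierce, \emph{Generalizations of the Schr\"odinger maximal operator: building arithmetic counterexamples}, arXiv:2309.05872.

\bibitem[DK82]{DK82} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Lecture Notes in Math. \textbf{908}, Springer, 1982.

\bibitem[DGL17]{DGL17} X. Du, L. Guth, and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\bR^2$}, Ann. of Math. \textbf{186} (2017).

\bibitem[DZ19]{DZ19} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. \textbf{189} (2019).

\bibitem[EPV22]{EPV22} D. Eceizabarrena and F. Ponce-Vanegas, \emph{Pointwise convergence over fractals for dispersive equations with homogeneous symbol}, J. Math. Anal. Appl. \textbf{515} (2022).

\bibitem[GLX26]{GLX26} S. Guo, D. Liu, and Y. Xi, \emph{Restriction estimates for surfaces with negative curvature in $\bR^3$}, arXiv:2606.16766.

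\bibitem[GO24]{GO24} S. Guo and C. Oh, \emph{A restriction estimate for surfaces with negative Gaussian curvatures}, Peking Math. J. \textbf{7} (2024).

\bibitem[GMO24]{GMO24} L. Guth, D. Maldague, and C. Oh, \emph{$l^2$ decoupling theorem for surfaces in $\bR^3$}, preprint, 2024.

\bibitem[KW26]{KW26} J. Kim and L. Wang, \emph{A Mizohata--Takeuchi-type estimate for the hyperbolic paraboloid}, arXiv:2610.07909.

\bibitem[Lee06]{Lee06} S. Lee, \emph{On pointwise convergence of the solutions to Schr\"odinger equations in $\bR^2$}, Int. Math. Res. Not. (2006).

\bibitem[LZZ21]{LZZ21} Z. Li, J. Zhao, and T. Zhao, \emph{$L^2$ Schr\"odinger maximal estimates associated with finite type phases in $\bR^2$}, arXiv:2111.00897.

\bibitem[LR19]{LR19} R. Luc\`a and K. M. Rogers, \emph{A note on pointwise convergence for the Schr\"odinger equation}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019).

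\bibitem[Mil64]{Mil64} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964).

\bibitem[Pie20]{Pie20} L. B. Pierce, \emph{On Bourgain's counterexample for the Schr\"odinger maximal function}, Q. J. Math. \textbf{71} (2020).

\bibitem[RVV06]{RVV06} K. M. Rogers, A. Vargas, and L. Vega, \emph{Pointwise convergence of solutions to the nonelliptic Schr\"odinger equation}, Indiana Univ. Math. J. \textbf{55} (2006).

\bibitem[Sj\"o98]{Sjo98} P. Sj\"olin, \emph{A counter-example concerning maximal estimates for solutions to equations of Schr\"odinger type}, Indiana Univ. Math. J. \textbf{47} (1998).

\end{thebibliography}

\end{document}
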